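\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bd}{\partial\Omega}

\begin{document}

\title{Characterizations of Ellipsoids by Polynomial Solutions\\ of Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an ellipsoid, the classical boundary value problems with polynomial data have polynomial solutions. We prove converses in every dimension, with no assumption on the degrees of the solutions. A bounded Lipschitz domain on which the Dirichlet and Neumann problems for the Laplace or Dunkl equation both have this property is an ellipsoid. For smooth domains the Dirichlet problem for the Stokes equations suffices. For smooth domains symmetric in the coordinate planes the Neumann problem suffices.
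\end{abstract}

\section{Introduction}

Lam\'e invented ellipsoidal harmonics in order to solve boundary value problems, and his theory shows that on an ellipsoid polynomial data lead to polynomial solutions. Volkmer \cite{Vo} carried the theory over to Dunkl's equation
\begin{equation}\label{1:Dunkl}
\Delta_\alpha u:=\sum_{j=0}^k\D_j^2u=0,\qquad
\D_ju(x):=\frac{\partial u}{\partial x_j}(x)+\alpha_j\frac{u(x)-u(\sigma_jx)}{x_j},
\end{equation}
and solved its Dirichlet problem on ellipsoids. Here $x=(x_0,\dots,x_k)$, $k\ge1$, $\alpha_j>-\frac12$, and $\sigma_j$ changes the sign of $x_j$. The Laplace equation is the case $\alpha=0$. We ask whether any other body admits such a theory.

Let $\Omega\subset\R^{k+1}$ be a bounded Lipschitz domain with outer normal $\nu$. We fix a set $J$ of indices which contains every $j$ with $\alpha_j\neq0$, and we always assume that $\sigma_j\Omega=\Omega$ for $j\in J$. For the Laplace equation we may take $J=\emptyset$, so that no symmetry is required. Put
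\[
w(x):=\prod_{j\in J}|x_j|^{2\alpha_j},\qquad \dv_\alpha F:=\sum_{j=0}^k\D_jF_j,\qquad |\alpha|:=\sum_{j=0}^k\alpha_j .
\]
Polynomials are real unless we say otherwise, and smooth means $C^\infty$. We consider three properties of $\Omega$.
\begin{itemize}
\item[(D)] For every polynomial $f$ there is a polynomial solution $u$ of \eqref{1:Dunkl} with $u=f$ on $\bd$.
\item[(N)] For every polynomial vector field $F$ with $\int_\Omega w\dv_\alpha F\,dx=0$ there is a polynomial solution $u$ of \eqref{1:Dunkl} with $\partial u/\partial\nu=F\cdot\nu$ almost everywhere on $\bd$.
\item[(S)] For every polynomial vector field $F$ with $\int_\Omega\dv F\,dx=0$ there is a polynomial solution $(u,\psi)$ of the Stokes equations $\Delta u=\nabla\psi$, $\dv u=0$ with $u=F$ on $\bd$.
\end{itemize}
The integral conditions say that the total flux of $F$ vanishes. In connection with (S) we take $\alpha=0$ and $J=\emptyset$.

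In Section 2 we verify that ellipsoids have all three properties. The conjecture of Khavinson and Shapiro \cite{KS,KL}, in its polynomial form, states that for $\alpha=0$ only ellipsoids have property (D). We prove the following in every dimension.
\begin{itemize}
\item Only ellipsoids have both (D) and (N); see Theorem \ref{5:main}.
\item Among smooth domains, only ellipsoids have (S); see Theorem \ref{6:main}.
\item Among smooth domains symmetric in all coordinate planes, only ellipsoids have (N); see Theorem \ref{7:main}.
\end{itemize}
The second statement is the exact analogue of the conjecture for the Stokes equations. We do not settle the original conjecture, in which (D) alone is assumed.

The difficulty in such problems is that the degree of a solution may be far larger than the degree of its data. Our proofs never estimate this degree. In Section 3 we show that (N) or (S) forces certain quotients of integrals over $\Omega$ to be rational functions of exponents in the integrand. In Section 4 we deduce, by analytic continuation and a topological argument, that the leading form of the equation of $\bd$ does not change sign. The three characterizations follow in Sections 5, 6 and 7, and Section 8 contains examples.

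The planar case of the conjecture was recently proved by Shao and Zhan \cite{SZ} and, without any hypothesis on the boundary, by Lundberg and Render \cite{LR2}. The published results in higher dimensions need an additional assumption: a non-negative factor in the leading form (Render \cite{R1}), a bound $\deg u\le\deg f+C$ (Lundberg and Render \cite{LR1}), or a boundary made up of several algebraic hypersurfaces (Render \cite{R3}). The Neumann problem on ellipsoids was solved in polynomials by Axler and Shin \cite{AS}. We use twisted de Rham theory in the manner of Aomoto \cite{AK}. The idea of following a real cycle into the complex domain is familiar from work on Petrovsky's lacunas and on Newton's lemma on ovals; see Vassiliev \cite{Va}.

\section{Polynomial solutions on ellipsoids}

We call a function $u$ \emph{even} if $u(\sigma_jx)=u(x)$ for $j\in J$, and a vector field $F$ \emph{even} if $F(\sigma_jx)=\sigma_jF(x)$ for $j\in J$. For even $u$ and $F$ we have
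\begin{equation}\label{2:even}
\dv_\alpha F=\dv F+\sum_{j\in J}\frac{2\alpha_j}{x_j}F_j,\qquad
\Delta_\alpha u=\Delta u+\sum_{j\in J}\frac{2\alpha_j}{x_j}\frac{\partial u}{\partial x_j}.
\end{equation}
If $\Omega$ is smooth and $j\in J$, then by symmetry $\nu_j=0$ at the boundary points with $x_j=0$. In this case, for all smooth $F$,
\begin{equation}\label{2:Gauss}
\int_\Omega w\dv_\alpha F\,dx=\int_{\bd}w\,F\cdot\nu\,dS .
\end{equation}
Indeed, only the even part of $F$ contributes to either side. For even $F$ and large $\alpha_j$, $j\in J$, this is Gauss's theorem, and both sides are analytic for $\alpha_j>-\frac12$.

The next proof is Fischer's classical argument; compare \cite{KL,AS}.

\begin{theorem}\label{2:t}
Let $\Omega$ be an ellipsoid. Then {\rm (D)}, {\rm (N)} and {\rm (S)} hold.
\end{theorem}

\begin{proof}
Write $\Omega=\{P>0\}$ with an even quadratic polynomial $P$. Let $u$ be a polynomial solution of \eqref{1:Dunkl} with $u=0$ on $\bd$, or with $\partial u/\partial\nu=0$ on $\bd$. We claim that $u$ is zero in the first case and constant in the second. After splitting $u$ by parity we may assume that $u=x^pv$, where $v$ is even, $p_j\in\{0,1\}$, and $p_j=0$ for $j\notin J$. Then $\Delta_{\alpha+p}v=0$, and \eqref{2:Gauss} gives
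\[
\int_\Omega x^{2p}w|\nabla v|^2\,dx=\int_{\bd}x^{2p}w\,v\frac{\partial v}{\partial\nu}\,dS .
\]
On $\bd$ we have either $v=0$ or $\partial v/\partial\nu=-v\sum p_j\nu_j/x_j$. Since $\nu_j/x_j>0$ for $j\in J$, the claim follows.

Hence $q\mapsto\Delta_\alpha(Pq)$ is an injective map of the space of polynomials of degree at most $m$ into itself. So it is bijective, and (D) holds with $\deg u\le\deg f$.

Thus the space of solutions of degree at most $m$ has the same dimension as the space $\mathcal A_m$ of restrictions to $\bd$ of all polynomials of degree at most $m$. The map $u\mapsto\nabla P\cdot\nabla u$ from the first space to the second has a one-dimensional kernel. By \eqref{2:Gauss}, applied to the gradient of the even part of $u$, its range lies in the hyperplane of those $g\in\mathcal A_m$ with $\int_{\bd}wg|\nabla P|^{-1}dS=0$. Therefore the range is this hyperplane. Taking $g=\nabla P\cdot F$ we obtain (N).

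Finally, consider the pairs $(q,\psi)$, where $q$ is a vector field of degree at most $m-2$ and $\psi$ is a polynomial of degree at most $m-1$ with $\int_\Omega\psi\,dx=0$. The map
\[
(q,\psi)\mapsto\big(\Delta(Pq)+\nabla\psi,\ \dv(Pq)\big)
\]
sends this space into itself. On its kernel, integration by parts gives $\int_\Omega|\nabla(Pq)|^2dx=0$. So the map is bijective. If $(q,\psi)$ is sent to $(\Delta F,\dv F)$, then $(F-Pq,\psi)$ is the solution required in (S).
\end{proof}

\section{Tangent vector fields and moments}

We call a vector field $X$ \emph{tangent} if $X\cdot\nu=0$ almost everywhere on $\bd$. Most of our work uses only the following property of $\Omega$.
\begin{itemize}
\item[(T)] Every even polynomial $f$ can be written as $f=\kappa+\dv_\alpha X$, where $\kappa$ is a constant and $X$ is an even tangent polynomial vector field.
\end{itemize}

\begin{lemma}\label{3:T}
Each of {\rm (N)} and {\rm (S)} implies {\rm (T)}.
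\end{lemma}

\begin{proof}
If $g$ is even and homogeneous of degree $m$, then $\dv_\alpha(gx)=(k+1+2|\alpha|+m)g$, and the factor is positive. So there is an even polynomial field $F$ with $\dv_\alpha F=f-\kappa$, where $\kappa$ is the mean of $f$ over $\Omega$ with weight $w$. If (N) holds, we make the corresponding solution $u$ even by averaging over the reflections, and put $X=F-\nabla u$. If (S) holds, we put $X=F-u$.
\end{proof}

We say that $\bd$ is \emph{algebraic} if some nonzero polynomial vanishes on it. The next lemma is standard; compare \cite{R2}.

\begin{lemma}\label{3:P}
If $\bd$ is algebraic, the polynomials vanishing on $\bd$ are exactly the multiples of one even polynomial $P$. For every tangent polynomial field $X$ there is a polynomial $a$ with $X\cdot\nabla P=aP$.
\end{lemma}

\begin{proof}
Take a nonzero polynomial vanishing on $\bd$. Let $P$ be the product of those of its distinct irreducible factors which vanish on a nonempty relatively open part of $\bd$. The union of these parts is dense in $\bd$, so $P=0$ on $\bd$. The common zeros of two coprime polynomials form a set of dimension less than $k$. Hence every polynomial vanishing on $\bd$ is divisible by each irreducible factor of $P$, and so by $P$.

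It follows that $P\circ\sigma_j=\pm P$ for $j\in J$. The minus sign would make $x_j$ a factor of $P$. Then an open part of $\bd$ would lie in the plane $x_j=0$, with $\Omega$ on one side only, contrary to symmetry. Finally, $X\cdot\nabla P$ vanishes almost everywhere on $\bd$, and hence everywhere on $\bd$.
\end{proof}

We call $P$ the \emph{defining polynomial} of $\Omega$. For $\beta=(\beta_j)_{j\in J}$ with $\beta_j>-\frac12$, and $\lambda\ge0$, we introduce the moments
\[
m_f(\beta,\lambda):=\int_\Omega f\,|P|^\lambda\prod_{j\in J}|x_j|^{2\beta_j}\,dx .
\]

We need the comparison theorem of Grothendieck and Deligne \cite[Theorem II.6.2]{De} in the following form. Let $U$ be a smooth complex affine variety of dimension $n$, and let $\Phi$ be a product of complex powers of regular functions without zeros on $U$. Let $\omega$ be a regular $n$-form such that the integral of $\Phi\omega$ over every compact twisted $n$-cycle is zero. Then $\Phi\omega=d(\Phi\eta)$ for a regular $(n-1)$-form $\eta$. For $\Phi=1$ the theorem also says that every class in $H^n(U;\C)$ contains a regular $n$-form.

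\begin{theorem}\label{3:rational}
Suppose that $\bd$ is algebraic and {\rm (T)} holds. Then $m_f/m_1$ is a rational function of $(\beta,\lambda)$ for every even polynomial $f$. It remains rational when some of the variables are given fixed values.
\end{theorem}

\begin{proof}
Write $z=(\beta,\lambda)$ and $z^0=(\alpha,0)$. Let $U$ be the set of $x\in\C^{k+1}$ with $P\prod_{j\in J}x_j\ne0$. Let $\tilde U$ be the covering of $U$ whose points are the points of $U$ together with values of $\log x_j^2$, $j\in J$, and of $\log P$. It is a principal covering with group $\Z^{|J|+1}$, and
\[
\Phi_z:=P^\lambda\prod_{j\in J}(x_j^2)^{\beta_j}
\]
is single-valued on it. For each compact integral $(k+1)$-cycle $\gamma$ in $\tilde U$, the period
\[
m_f^\gamma(z):=\int_\gamma\Phi_zf\,dx_0\wedge\dots\wedge dx_k
\]
is an entire function of $z$.

We first prove that, for any two such cycles and every even $f$,
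\begin{equation}\label{3:W}
W_f:=m_f^\gamma m_1^{\gamma'}-m_f^{\gamma'}m_1^\gamma=0\qquad\text{for all $z$.}
\end{equation}
Write $f=\kappa+\dv_\alpha X$ as in (T), and $X\cdot\nabla P=aP$. Then
\[
\dv(\Phi_zX)=\Phi_z\Big(f-\kappa+\sum_{j\in J}2(\beta_j-\alpha_j)\frac{X_j}{x_j}+\lambda a\Big),
\]
and $X_j/x_j$ and $a$ are even polynomials. By Stokes' theorem,
\[
m_f^\gamma=\kappa m_1^\gamma+\sum_i(z_i-z_i^0)\,m_{f_i}^\gamma
\]
with even polynomials $f_i$. Neither $\kappa$ nor the $f_i$ depend on $\gamma$. Therefore $W_f=\sum_i(z_i-z_i^0)W_{f_i}$. By induction on $N$, all the functions $W_f$ vanish at $z^0$ to order at least $N$. Since they are entire, \eqref{3:W} follows.

Now fix $f$, and let $K$ be the field generated by the coefficients of $P$ and $f$. Choose a real point $z^*$ such that the $z_i^*$ are algebraically independent over $K$ and the numbers $\tau_i=\exp(2\pi\sqrt{-1}\,z_i^*)$ are algebraically independent over $\mathbb Q$. Almost every point will do. The numbers $\tau_i$ embed the integral group ring $\Lambda$ of the covering group in $\C$, so $\C$ is flat over $\Lambda$. Hence the twisted homology belonging to $\Phi_{z^*}$ is
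\[
H_{k+1}\big(C_*(\tilde U)\otimes_\Lambda\C\big)=H_{k+1}(\tilde U;\Z)\otimes_\Lambda\C ,
\]
and it is spanned by the cycles $\gamma$. By \eqref{3:W} there are numbers $(A,B)\ne(0,0)$ with $Am_f^\gamma(z^*)=Bm_1^\gamma(z^*)$ for all $\gamma$. The comparison theorem gives a vector field $Y$, regular on $U$, such that
\begin{equation}\label{3:exact}
Af-B=\Phi_z^{-1}\dv(\Phi_zY)=\dv Y+\sum_{j\in J}\frac{2\beta_jY_j}{x_j}+\lambda\frac{Y\cdot\nabla P}{P}
\end{equation}
at $z=z^*$. Write $Y$ as a polynomial field divided by a power of $P\prod_{j\in J}x_j$. Then \eqref{3:exact} is a finite homogeneous linear system, with coefficients in $K[z^*]$, for $A$, $B$ and the coefficients of the numerator. So it has a solution in $K[z^*]$ with $(A,B)\ne(0,0)$. By algebraic independence, we obtain $A$, $B$, $Y$ depending polynomially on $z$ for which \eqref{3:exact} holds identically in $z$.

If all $z_i$ are real and large, the field $|P|^\lambda\prod|x_j|^{2\beta_j}\,Y$ is of class $C^1$ on $\R^{k+1}$ and vanishes on $\bd$. Integrating its divergence over $\Omega$ we get
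\begin{equation}\label{3:AB}
A(z)m_f(z)=B(z)m_1(z).
\end{equation}
By analyticity and continuity this holds for all $\beta_j>-\frac12$, $\lambda\ge0$. Since $m_1>0$, the polynomial $A$ is not zero. We may assume that $A$ and $B$ are coprime. Then they do not both vanish identically when one variable is fixed, and \eqref{3:AB} shows again that $A$ does not. Repeating this step proves the last statement.
\end{proof}

\section{The leading form of the defining polynomial}

In this section we assume that $\bd$ is algebraic, that (T) holds, and that
\begin{equation}\label{4:regular}
P>0\ \text{ in }\Omega,\qquad\nabla P\ne0\ \text{ on }\bd .
\end{equation}
We normalize $P$ so that its maximum in $\Omega$ is $1$. For real $t$ near $0$, the part $S_t$ of the level set $\{P=t\}$ which is close to $\bd$ bounds a domain $\Omega_t$, with $\Omega_0=\Omega$. For every polynomial $f$ the function
\[
I_f(t):=\int_{\Omega_t}f\,dx
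\]
is analytic near $t=0$, because $S_t$ is the image of $\bd$ under the flow of $\nabla P/|\nabla P|^2$.

\begin{lemma}\label{4:continue}
Each $I_f$ extends holomorphically to the half-plane $\operatorname{Re}t<0$. The extension is real on the negative axis.
\end{lemma}

\begin{proof}
We may replace $f$ by its even part. Put $\varphi_f(t):=-I_f'(t)=\sum_{i\ge0}\varphi_{f,i}t^i$. For small $\epsilon>0$,
\[
m_f(0,\lambda)=\int_0^\epsilon t^\lambda\varphi_f(t)\,dt+\int_{\Omega_\epsilon}fP^\lambda\,dx .
\]
So $m_f(0,\lambda)$ extends meromorphically to $\C$, with at most simple poles at $\lambda=-1-i$ and residues $\varphi_{f,i}$. By Theorem \ref{3:rational} we have $A(\lambda)m_f(0,\lambda)=B(\lambda)m_1(0,\lambda)$ with polynomials $A\ne0$ and $B$ depending on $f$. Comparing residues gives the differential equation
\begin{equation}\label{4:ode}
A(-1-\theta)\varphi_f=B(-1-\theta)\varphi_1,\qquad\theta:=t\frac d{dt}.
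\end{equation}

First take $f=P$. Then $\varphi_P=t\varphi_1$. Moreover, $m_P(0,\lambda)/m_1(0,\lambda)\to1$ as $\lambda\to\infty$, so $A$ and $B$ have the same degree $N$ and the same leading coefficient. Thus \eqref{4:ode} is a linear equation for $\varphi_1$ with polynomial coefficients, and its leading coefficient is a nonzero multiple of $t^N(t-1)$. Hence $\varphi_1$ extends to the half-plane. For general $f$, \eqref{4:ode} is an Euler equation for $\varphi_f$ whose right-hand side is holomorphic in the half-plane. So $\varphi_f$ and $I_f$ extend as well. Since $I_f(t)$ is real for small negative $t$, it is real for all negative $t$.
\end{proof}

Lemma \ref{4:continue} concerns complex cycles. In order to return to real ones we use Smith's argument for involutions; see \cite[Chapter III]{Br}.

A Stein manifold of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$ (Andreotti and Frankel \cite{AF}). In particular, its $n$th integral homology group is free. If the manifold has an antiholomorphic involution $\tau$, then the complex and the homotopy equivalence can be chosen equivariant, and such that a cell mapped to itself is fixed pointwise. To see this, average a strictly plurisubharmonic exhaustion function over $\tau$, approximate it by an invariant Morse function, and use the resulting equivariant handle decomposition \cite[Section 4]{Wa}. All indices are at most $n$. We denote fixed point sets by a superscript $\tau$.

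\begin{lemma}\label{4:Smith}
Let $\X$ be a Stein manifold of dimension $k+1$ with an antiholomorphic involution $\tau$. Let $\Y_1$, $\Y_2$ be disjoint, closed, invariant complex submanifolds of dimension $k$. Let $\Gamma\in H_{k+1}(\X,\Y_1\cup\Y_2;\Z/2)$ be invariant under $\tau$. Suppose that the component of $\partial\Gamma$ in $H_k(\Y_1;\Z/2)$ is the class of a cycle $S$ in $\Y_1^\tau$. Then $S$ is homologous in $\X^\tau$, modulo $2$, to a cycle in $\Y_2^\tau$.
\end{lemma}

\begin{proof}
Replace the three manifolds by equivariant complexes as above, make the inclusions cellular, and pass to the mapping cylinder. We obtain a complex $L$ of dimension at most $k+1$ with disjoint subcomplexes $K_1$, $K_2$ of dimension at most $k$. Equivariant homotopy equivalences restrict to homotopy equivalences of the fixed point sets. So it is enough to argue with cellular chains modulo $2$ in $L$, and we may take $S$ to be a cellular cycle in $K_1^\tau$.

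There are no $(k+2)$-cells in $L$ and no $(k+1)$-cells in $K_1\cup K_2$. Therefore $\Gamma$ is represented by exactly one chain $c$, and $c$ is invariant. Write $\partial c=c_1+c_2$ with $c_i$ in $K_i$. The cycles $c_1$ and $S$ are homologous in $K_1$, so they are equal.

Let $\rho$ delete from a chain all cells that are not fixed. If a cell $e$ is not fixed, then every fixed cell has coefficient $0$ in $\partial(e+\tau e)$. Hence $\rho$ commutes with $\partial$ on invariant chains, and $\partial\rho c=S+\rho c_2$.
\end{proof}

\begin{theorem}\label{4:main}
Suppose that $\bd$ is algebraic and that {\rm (T)} and \eqref{4:regular} hold. Then the leading form $P_d$ of $P$, $d=\deg P$, satisfies $P_d\le0$ on $\R^{k+1}$.
\end{theorem}

\begin{proof}
Suppose that $P_d(e)>0$ for a real vector $e$. Fix $x^0\in\Omega$. Then $P$ is bounded below on the ray $R=\{x^0+se:s\ge0\}$.

Put $V_t:=\{x\in\C^{k+1}:P(x)=t\}$. There is a finite set $\Sigma\subset\C$, containing the critical values, such that $P$ is a locally trivial fibration over $\C\setminus\Sigma$; see \cite[Corollaire 5.1]{Ve}. Choose real numbers $a<b<0$ outside $\Sigma$, with $b$ close to $0$ and $a<\inf_RP$. Let $\tau$ be complex conjugation, and let
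\[
\X:=\{x\in\C^{k+1}:\operatorname{Re}P(x)<0\}.
\]
This open set contains the polynomial hull of each of its compact subsets. So it is Stein and Runge, and $H^{k+1}(\X;\C)=0$ by Serre's theorem \cite[Theorem 2.7.11]{Ho}. Since $H_{k+1}(\X;\Z)$ is free, it is zero.

Join $b$ to $a$ by a path in the left half-plane which avoids $\Sigma$. Transport the cycle $S_b=\partial\Omega_b$ along this path. It sweeps out a chain $\Gamma$ in $\X$ with $\partial\Gamma=\gamma-S_b$, where $\gamma$ is a cycle in $V_a$.

Let $\omega$ be a $k$-form with real polynomial coefficients, and write $d\omega=f\,dx_0\wedge\dots\wedge dx_k$. The integral of $\omega$ over the transported cycle in $V_t$ depends holomorphically on $t$; see \cite[Section 10]{AGV}. For real $t$ near $b$ it equals $\int_{S_t}\omega=I_f(t)$. By Lemma \ref{4:continue}, $\int_\gamma\omega=I_f(a)$ is real. Hence
\[
\int_{\tau\gamma}\omega=\overline{\int_\gamma\omega}=\int_\gamma\omega .
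\]
By the comparison theorem these forms $\omega$ span $H^k(V_a;\C)$, and $H_k(V_a;\Z)$ is free. Therefore $\tau\gamma$ and $\gamma$ are homologous over $\Z$ in $V_a$. Also $\tau S_b=S_b$. So $\Gamma$ and $\tau\Gamma$ have the same image under
\[
\partial:H_{k+1}(\X,V_a\cup V_b;\Z)\to H_k(V_a\cup V_b;\Z).
\]
This map is injective because $H_{k+1}(\X;\Z)=0$. Thus the class of $\Gamma$ is invariant.

By Lemma \ref{4:Smith}, $S_b$ is homologous modulo $2$ in $\{x\in\R^{k+1}:P(x)<0\}$ to a cycle in $V_a\cap\R^{k+1}$. That cycle lies in the contractible set $\R^{k+1}\setminus R$. Since $P(x^0)>0$, it follows that $S_b$ is zero in $H_k(\R^{k+1}\setminus\{x^0\};\Z/2)$. This is impossible, because $S_b$ bounds a bounded domain containing $x^0$.
\end{proof}

\section{The Dirichlet and Neumann problems}

Let $r=|x|$. If $h_m$ is a homogeneous polynomial solution of \eqref{1:Dunkl} of degree $m$, then
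\begin{equation}\label{5:radial}
\Delta_\alpha(r^{2i}h_m)=2i(2i+2m+k-1+2|\alpha|)\,r^{2i-2}h_m ,
\end{equation}
and the factor is positive for $i\ge1$. By induction on $N$, every homogeneous polynomial of degree $N$ has a unique representation $\sum_ir^{2i}h_{N-2i}$, and $\Delta_\alpha$ maps the polynomials onto themselves. Solutions $h_m$ of different degrees are orthogonal on the unit sphere with weight $w$; see \cite[Section 4]{Vo}.

The orthogonality argument in the next lemma goes back to Brelot and Choquet \cite{BC}. Render \cite{R1} brought it to bear on the Khavinson--Shapiro conjecture.

\begin{lemma}\label{5:quadric}
Suppose that a polynomial $v\ne0$ with $\Delta_\alpha^2v=0$ vanishes on $\bd$, and that {\rm (T)} and \eqref{4:regular} hold. Then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $N=\deg v$. Since $P$ divides $v$, the leading form of $v$ is $P_dq$, where $q\ne0$ is homogeneous of degree $N-d$. It is annihilated by $\Delta_\alpha^2$, so by \eqref{5:radial} it equals $h_N+r^2h_{N-2}$. If $d>2$, it is orthogonal to $q$, that is,
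\[
\int_{|x|=1}wP_dq^2\,dS=0 .
\]
This contradicts Theorem \ref{4:main}. Hence $d\le2$.

Now $\Omega$ is a bounded component of $\{P>0\}$, and $P$ has a maximum in $\Omega$. So the Hessian of $P$ is negative semidefinite. It is definite, because otherwise $P$ would be constant on a line through the maximum. Thus $\Omega$ is the ellipsoid $\{P>0\}$.
\end{proof}

\begin{lemma}\label{5:regular}
Suppose that {\rm (D)} holds. Then a polynomial $v_0$ with $\Delta_\alpha v_0=-1$ vanishes on $\bd$, and \eqref{4:regular} holds for a suitable choice of the sign of $P$.
\end{lemma}

\begin{proof}
Let $g$ be an even polynomial. Choose $f$ with $\Delta_\alpha f=g$, subtract the solution given by (D), and average over the reflections. We obtain an even polynomial $v$ with $\Delta_\alpha v=g$ which vanishes on $\bd$. The case $g=-1$ gives $v_0$, so $\bd$ is algebraic. Moreover, the operator $Tq:=\Delta_\alpha(Pq)$ maps the even polynomials onto themselves.

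By \eqref{2:even} and $1+2\alpha_j>0$, an even polynomial $v$ satisfies $\Delta_\alpha v\ge0$ at each local minimum. Consequently,
\begin{equation}\label{5:max}
v=0\text{ on }\bd\quad\text{and}\quad\Delta_\alpha v<0\text{ in }\Omega\qquad\text{imply}\qquad v>0\text{ in }\Omega .
\end{equation}
Since $P$ divides $v_0$, it has no zero in $\Omega$, and we may assume that $P>0$ there.

Suppose that $\nabla P(p)=0$ at a point $p\in\bd$. Let $\mathcal M_N$ be the space of even polynomials vanishing at $p$ to order at least $N$. By \eqref{2:even}, $T$ maps $\mathcal M_N$ into itself. It induces a surjective map on the finite dimensional quotient of the even polynomials by $\mathcal M_N$. So this map is also injective. Choose an even $q$ with $Tq=-P^N$. Then $q\in\mathcal M_N$. The polynomial $v=Pq$ satisfies $\Delta_\alpha v<0$ in $\Omega$, it is positive in $\Omega$ by \eqref{5:max}, and
\begin{equation}\label{5:flat}
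v(x)=O(|x-p|^N).
\end{equation}

We show that this is impossible for large $N$. A Lipschitz domain contains an open truncated cone with vertex $p$. So there are a unit vector $e$ and numbers $s_0,\delta\in(0,1)$ with the following property. Let $B_s(\rho)$ be the closed ball with center $p+se$ and radius $\rho\delta s$. Then, for $0<s\le s_0$, the ball $B_s(3)$ lies in $\Omega$ and has distance at least $\delta s$ from the coordinate planes. In the variable $y=(x-p-se)/(\delta s)$, the differential operator in \eqref{2:even} is a positive multiple of the Laplacian plus first order terms, whose coefficients are bounded on $|y|\le3$ uniformly in $s$. Hence $e^{-\mu|y|^2}-e^{-9\mu}$ is a subsolution for $1\le|y|\le3$, if $\mu$ is a large constant independent of $s$ and $N$. The maximum principle gives
\[
\min_{B_s(2)}v\ge\eta\min_{B_s(1)}v,\qquad\eta:=e^{-4\mu}-e^{-9\mu}.
\]
Since $B_{(1-\delta)s}(1)\subset B_s(2)$, we obtain $v(p+(1-\delta)^is_0e)\ge c\,\eta^i$ for all $i$, with $c>0$. This contradicts \eqref{5:flat} when $(1-\delta)^N<\eta$.
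\end{proof}

Theorem \ref{2:t} and Lemmas \ref{3:T}, \ref{5:quadric} and \ref{5:regular} together give our first characterization.

\begin{theorem}\label{5:main}
Let $k\ge1$ and $\alpha_0,\dots,\alpha_k>-\frac12$. Let $\Omega\subset\R^{k+1}$ be a bounded Lipschitz domain with $\sigma_j\Omega=\Omega$ whenever $\alpha_j\ne0$. Then $\Omega$ has both properties {\rm (D)} and {\rm (N)} if and only if it is an ellipsoid.
\end{theorem}

If $\alpha=0$ and $\bd$ is of class $C^2$, then (D) is needed only for the single function $f=r^2$. This function produces $v_0$, and Hopf's lemma applied to $v_0$ gives \eqref{4:regular}.

\section{The Stokes equations}

\begin{theorem}\label{6:main}
A smooth bounded domain $\Omega\subset\R^{k+1}$, $k\ge1$, has property {\rm (S)} if and only if it is an ellipsoid.
\end{theorem}

\begin{proof}
One direction is contained in Theorem \ref{2:t}. Assume (S). Then (T) holds by Lemma \ref{3:T}. Let $(u,\psi)$ be the solution for $F=(x_1^3,0,\dots,0)$. Since $\Delta F$ is not a gradient, $u\ne F$. From $\Delta\psi=\dv\Delta u=0$ we get $\Delta^2u=0$. So some component $v$ of $F-u$ is a nonzero polynomial which vanishes on $\bd$ and satisfies $\Delta^2v=0$. By Lemma \ref{5:quadric} it remains to prove \eqref{4:regular}.

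Smooth solutions of the Stokes equations in $\overline\Omega$ satisfy
\begin{equation}\label{6:estimate}
\|u\|_{C^1(\overline\Omega)}\le C\|u\|_{C^2(\bd)} .
\end{equation}
This follows from the $W^{2,q}$ estimate \cite[Theorem IV.6.1]{Ga} with $q>k+1$. Let $\rho$ be a smooth function on $\R^{k+1}$ which is positive in $\Omega$ and vanishes on $\bd$ with nonzero gradient. Choose polynomial fields $F_n$ converging to $(\rho,0,\dots,0)$ in $C^2(\overline\Omega)$. After subtracting multiples of the field $x$ which tend to zero, we may assume that each $F_n$ has flux zero. By \eqref{6:estimate}, the corresponding polynomial solutions $u_n$ tend to $0$ in $C^1(\overline\Omega)$.

The components of $F_n-u_n$ vanish on $\bd$. Hence $\rho$ is a limit in $C^1(\overline\Omega)$ of multiples of $P$. A zero of $P$ in $\Omega$ would be a zero of $\rho$, and a zero of $\nabla P$ on $\bd$ would be a zero of $\nabla\rho$. So \eqref{4:regular} holds for $P$ or $-P$.
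\end{proof}

\section{The Neumann problem on symmetric domains}

In this section $\Omega$ is smooth and $J=\{0,\dots,k\}$. The parameters $\alpha_j$ may vanish. We write $e_0,\dots,e_k$ for the standard basis.

\begin{lemma}\label{7:algebraic}
If {\rm (N)} holds, then $\bd$ is algebraic.
\end{lemma}

\begin{proof}
The determinant of any $k+1$ tangent polynomial fields vanishes on $\bd$. If $\bd$ is not algebraic, all these determinants are identically zero. By linear algebra over the field of rational functions, there is then a polynomial field $Z\neq0$ with $Z\cdot X=0$ for all tangent polynomial fields $X$.

Fix $i\ne j$. For a smooth even function $g$ put
\[
F[g]:=\D_j(x_ix_jg)\,e_i-\D_i(x_ix_jg)\,e_j .
\]
This field is even and $\dv_\alpha F[g]=0$. Its $i$th component is $x_i\big((1+2\alpha_j)g+x_j\partial g/\partial x_j\big)$. Let $g$ have compact support in $\Omega$, and let $g_n$ be even polynomials converging to $g$ in $C^1(\overline\Omega)$. By (N) there are even polynomial solutions $u_n$ of \eqref{1:Dunkl} such that $X_n:=F[g_n]-\nabla u_n$ is tangent. By \eqref{2:Gauss}, $\nabla u_n$ is orthogonal to $X_n-F[g]$ in $L^2(\Omega,w\,dx)$. In this space, therefore,
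\[
\|X_n-F[g]\|\le\|F[g_n]-F[g]\|\to0 .
\]
Hence $Z\cdot F[g]=0$. At a point of $\Omega$ off the coordinate planes we can arrange that $g=0$ and $\nabla g=e_j$. This gives $Z_i=0$ there. Since $i$ was arbitrary, $Z=0$, a contradiction.
\end{proof}

For $c\in\C^{k+1}$ with $\operatorname{Re}c_j>0$, put
\[
M(c):=\int_\Omega\prod_{j=0}^k|x_j|^{2c_j-1}\,dx,\qquad |c|:=\sum_{j=0}^kc_j .
\]
For the ellipsoid $\E=\{\sum x_j^2/b_j^2<1\}$ this is Dirichlet's integral
\begin{equation}\label{7:Dirichlet}
M_\E(c)=\frac{\prod_jb_j^{2c_j}\Gamma(c_j)}{\Gamma(|c|+1)} .
\end{equation}
The next lemma is a converse of this formula. Its proof uses the ideas behind the Ore--Sato theorem on hypergeometric terms and the Horn--Kapranov uniformization \cite{Ka}.

\begin{lemma}\label{7:moments}
If $M(c+e_j)/M(c)$ is a rational function of $c$ for each $j$, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
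We first show that $E(c):=M(c)/\prod_j\Gamma(c_j)$ is entire. We use a partition of unity and the fact that $|x_j|^{2c_j-1}/\Gamma(c_j)$ is an entire family of distributions. This settles the pieces supported in $\Omega$. At a boundary point choose $i$ with $\nu_i\ne0$. Then $x_i\ne0$ there. Integrating first with respect to $x_i$, we obtain a smooth compactly supported function of the other variables which is entire in $c_i$, and the same fact applies.

For $c\in(0,\infty)^{k+1}$ let $h(c)$ be the maximum of $\sum c_j\log x_j^2$ over $\overline\Omega$. The function $h$ is convex, and each maximizing point gives a subgradient $(\log x_j^2)$. Call $c$ \emph{good} if $h$ is differentiable at $c$. Almost every $c$ is good. For good $c$, the values $s_j(c):=x_j^2>0$ are the same at all maximizing points, and $\partial h/\partial c_j=\log s_j$. As $t\to\infty$, the integrand of $M(tc)$ concentrates exponentially at these points. Hence
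\begin{equation}\label{7:Laplace}
\lim_{t\to\infty}\frac{M(tc+\zeta)}{M(tc)}=\prod_js_j(c)^{\zeta_j}\ne0\qquad\text{for good $c$ and all $\zeta\in\C^{k+1}$.}
\end{equation}
The function
\[
R_j(c):=\frac{E(c+e_j)}{E(c)}=\frac{M(c+e_j)}{c_jM(c)}
\]
is rational. Let $R_j^*$ be the quotient of the leading forms of its numerator and denominator. By \eqref{7:Laplace}, $R_j^*$ has degree $-1$, and $s_j(c)=c_jR_j^*(c)$ for almost all $c$.

We claim that $1/R_j^*$ is a polynomial. Let $G$ be an irreducible complex polynomial. Its translates $G(c-n)$, $n\in\Z^{k+1}$, have the same leading form. A polynomial invariant under a translation is invariant under all real multiples of that translation. So the distinct translates are indexed by a quotient of $\Z^{k+1}$ isomorphic to $\Z^m$, $m\ge1$. Let $o(n)\ge0$, $n\in\Z^m$, be the order of $E$ along the corresponding translate. The order of $R_j$ there is $o(n+e_j)-o(n)$, and this is zero for all but finitely many $n$. The claim follows if we show, for every $G$, that
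\begin{equation}\label{7:sum}
\sum_{n\in\Z^m}\big(o(n+e_j)-o(n)\big)\le0 .
\end{equation}

If $m\ge2$, the Cayley graph of $\Z^m$ has one end. So $o$ is constant outside a finite set, and the sum is zero. If $m=1$, we may assume that the translates are $\ell(c)+\gamma-n$, $n\in\Z$, where $\ell$ is a linear form with coprime integer coefficients and $\ell(e_j)\ge0$. The sum equals $\ell(e_j)\big(o(+\infty)-o(-\infty)\big)$. If $\ell(e_j)>0$, choose a good $c$ with $\ell(c)>0$ and a vector $\zeta$ with $\ell(\zeta)=-\gamma$. The point $tc+\zeta$, $t=n/\ell(c)$, is a zero of the $n$th translate. By \eqref{7:Laplace}, $E$ does not vanish there for large $n$. So $o(+\infty)=0$, and \eqref{7:sum} is proved.

Thus $s_j(c)=c_j/L_j(c)$ almost everywhere, with linear forms $L_j(c)=\sum_iL_{ji}c_i$. Since $s_j$ is positive and bounded, $L_j>0$ on $(0,\infty)^{k+1}$. So the gradient of the convex function $h$ agrees almost everywhere with a smooth field. Hence $h$ is smooth and every $c$ is good. The symmetry of the second derivatives of $h$ gives
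\begin{equation}\label{7:sym}
\frac{L_{ji}}{L_j(c)}=\frac{L_{ij}}{L_i(c)}\qquad\text{for $i\ne j$.}
\end{equation}
Therefore $L_{ji}=0$ unless $L_i$ and $L_j$ are proportional. Let $I$ be the set of those $i$ for which $L_i$ is proportional to $L_0$. Then no $s_j(c)$ changes when all $c_i$, $i\in I$, are multiplied by a common factor. On the other hand, the maximizing point $x$ lies on $\bd$, and the normal there is parallel to $(c_j/x_j)$. So the numbers $s_j(c)$ determine $c$ up to a factor. Hence $I=\{0,\dots,k\}$. Now \eqref{7:sym} shows that all coefficients of $L_0$ are equal, so that
\[
s_j(c)=\frac{b_j^2c_j}{|c|}\qquad\text{with constants $b_j>0$.}
\]

Let $\E$ be the ellipsoid with semi-axes $b_j$. The maximizing points are dense in $\partial\E$, so $\partial\E\subset\bd$. If $x\in\Omega$ has no zero coordinate, the inequality $\sum c_j\log x_j^2\le h(c)$ with $c_j=x_j^2/b_j^2$ gives $|c|\le1$. So $\Omega\subset\E$. Since $\bd$ is a manifold, $\partial\E$ is one of its components, and $\E\setminus\Omega$ is a compact subset of $\E$.

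Put $Q:=M/M_\E$. For every $c\in(0,\infty)^{k+1}$, it follows that $Q(tc)$ and $Q(tc+e_j)$ tend to $1$ exponentially fast as $t\to\infty$. By \eqref{7:Dirichlet}, $Q(c+e_j)/Q(c)$ is rational, so it is identically $1$. Therefore $Q(1,\dots,1)=\lim_{n\to\infty}Q(n,\dots,n)=1$. Thus $\E\setminus\Omega$ has measure zero. As $\Omega$ is smooth, $\Omega=\E$.
\end{proof}

\begin{theorem}\label{7:main}
Let $k\ge1$ and $\alpha_0,\dots,\alpha_k>-\frac12$. A smooth bounded domain $\Omega\subset\R^{k+1}$ which is symmetric in all coordinate planes has property {\rm (N)} if and only if it is an ellipsoid.
\end{theorem}

\begin{proof}
Assume (N). By Lemmas \ref{3:T} and \ref{7:algebraic}, Theorem \ref{3:rational} applies. With $f=x_j^2$, $\lambda=0$ and $\beta_i=c_i-\frac12$ it gives the hypothesis of Lemma \ref{7:moments}. The converse is Theorem \ref{2:t}.
\end{proof}

\section{Examples}

Let $\alpha=0$. The obstruction found in Section 3 can be seen directly for the plane domain $x_0^2+x_1^4<1$. Its defining polynomial is unchanged by the substitution $x_1\mapsto ix_1$. Hence, if $f$ is the divergence of a tangent polynomial field, both $f(x_0,x_1)$ and $f(x_0,ix_1)$ have integral zero over $\Omega$. Let $\kappa>0$ be the mean of $x_1^2$ over $\Omega$. The polynomial $f=x_1^2-\kappa$ satisfies the first condition but not the second. So the Neumann problem with $F=(0,\frac13x_1^3-\kappa x_1)$ has no polynomial solution.

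Next, let $h\neq0$ be a homogeneous harmonic polynomial of degree at least $3$, let $\epsilon\ne0$ be small, and let $\Omega$ be the component of
\[
\{1-r^2+\epsilon h>0\}
\]
containing the origin. The Dirichlet problem with data $r^2$ has the polynomial solution $1+\epsilon h$. The leading form of the defining polynomial divides $h$ and changes sign \cite{BC}, so the orthogonality argument by itself gives no information. Since \eqref{4:regular} holds, Theorem \ref{4:main} shows that (T) fails. Thus $\Omega$ has neither (N) nor (S).

Finally, (T) by itself does not characterize ellipsoids. The domain
\[
(x_0+x_1^2)^2+x_1^2+\dots+x_k^2<1
\]
is the image of a ball under a polynomial automorphism with Jacobian $1$. So it has (T) with $J=\emptyset$. Its leading form is $-x_1^4$, in agreement with Theorem \ref{4:main}. The cube $(-1,1)^{k+1}$ has $M(c)=1/(c_0\cdots c_k)$, which shows that smoothness cannot be omitted in Lemma \ref{7:moments}.

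\end{document}
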